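# Extragradient Method: Sharp Last-Iterate Convergence for Monotone Variational Inequalities and the Limits of Stepsize Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbunov, Loizou and Gidel (2022) proved that the Extragradient method (EG) with stepsize $\gamma\le 1/(\sqrt2L)$ satisfies $\|F(x^K)\|^2\le R^2/(\gamma^2(1-\gamma^2L^2)(K+1))$ for every monotone $L$-Lipschitz operator $F$, where $R$ is the initial distance to a solution. We show that for every $\gamma<1/L$ the worst case equals $(1+o(1))R^2/(e\gamma^2K)$, with or without constraints. Next, in the unconstrained case, we prove the $\mathcal O(1/K)$ last-iterate rate for unequal extrapolation and update stepsizes, on the entire set of constant pairs for which EG always converges. Finally, we show that no predetermined schedule of nonnegative stepsizes improves this rate by more than a polylogarithmic factor. For such schedules, this gives a negative answer to a question of Wu, Zheng, Cai and Luo (2026).

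## 1 INTRODUCTION

Smooth convex-concave games are a standard source of the unconstrained variational inequality problem
$$\text{find }x^*\in\mathbb R^d\quad\text{such that}\quad F(x^*)=0, \tag{VIP}$$
with $F$ monotone and $L$-Lipschitz. The classical algorithm for it is the Extragradient method (Korpelevich, 1976):
$$y^k=x^k-\gamma_kF(x^k),\qquad x^{k+1}=x^k-\eta_kF(y^k). \tag{EG}$$
Let $R=\|x^0-x^*\|$. For $\gamma_k=\eta_k=\gamma\le1/(\sqrt2L)$, Gorbunov et al. (2022, Theorem 3.3) proved
$$\|F(x^K)\|^2\le\frac{R^2}{\gamma^2(1-\gamma^2L^2)(K+1)}. \tag{1}$$
At its best stepsize, this bound is $4L^2R^2/(K+1)$. Later work extended the rate to constraints and to all $\gamma<1/L$. The known lower bounds match these results in order only.

> **Q1:** *What is the exact leading constant in the last-iterate rate of EG?*

The proof of (1) rests on the inequality $\|F(x^{k+1})\|\le\|F(x^k)\|$. The same paper observes numerically that this inequality can fail when the two stepsizes differ.

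> **Q2:** *For which constant pairs $(\gamma,\eta)$ does the last iterate converge at rate $\mathcal O(1/K)$?*

On biaffine games, Wu et al. (2026) recently obtained $\|F(x^K)\|^2=\mathcal O(K^{-2+\epsilon})$ from a deterministic schedule of positive stepsizes. They name the extension beyond biaffine games as their most important open question.

> **Q3:** *Can a stepsize schedule improve the exponent in (1) for general monotone problems?*

We answer all three questions, the third for predetermined nonnegative schedules.

### 1.1 Preliminaries

Throughout, $F:\mathbb R^d\to\mathbb R^d$ satisfies
$$\langle F(x)-F(z),x-z\rangle\ge0,\qquad\|F(x)-F(z)\|\le L\|x-z\|\qquad\text{for all }x,z.$$
For Q1 we treat the more general problem $0\in F(x^*)+\partial\psi(x^*)$, where $\psi$ is proper, closed and convex. The method then reads
$$y^k=\operatorname{prox}_{\gamma\psi}(x^k-\gamma F(x^k)),\qquad x^{k+1}=\operatorname{prox}_{\gamma\psi}(x^k-\gamma F(y^k)). \tag{Prox-EG}$$
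An indicator function $\psi$ gives projected EG. We always assume that a solution $x^*$ exists.

**Measure of convergence.** We use the tangent residual $\operatorname{res}(x)=\operatorname{dist}(0,F(x)+\partial\psi(x))$. It equals $\|F(x)\|$ when $\psi=0$.

### 1.2 Contributions

- **Exact leading constant (Theorem 3.1).** For every $\gamma<1/L$, the worst-case value of $\operatorname{res}(x^K)^2$ is $(1+o(1))R^2/(e\gamma^2K)$. As $\gamma L\to1$, the leading constant approaches $L^2/e$. This is $4e\approx10.9$ times smaller than the best constant in (1).
- **Exact stepsize region (Theorem 3.3).** With constant positive stepsizes, the $\mathcal O(1/K)$ last-iterate rate holds if and only if $\gamma<1/L$ and $\eta<2\gamma/(1+\gamma^2L^2)$.
- **Optimality of the exponent (Theorem 4.1).** Every predetermined nonnegative schedule has worst case $\|F(x^K)\|^2=\Omega(L^2R^2/(K\ln^{14}K))$, already on convex-concave games.

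### 1.3 Related Work

Golowich et al. (2020) proved the $\mathcal O(1/K)$ rate under a Lipschitz Jacobian, together with an $\Omega(1/K)$ bound for constant stepsizes. Gorbunov et al. (2022) removed the assumption on the Jacobian. Cai et al. (2022) handled constraints and all $\gamma<1/L$, and Tran-Dinh and Nguyen-Trung (2024) handled a class of inclusions. Upadhyaya et al. (2025) sharpened the constants of the last two works. They also proved $o(1/K)$ on each fixed instance, which is not a worst-case rate.

The analyses since Gorbunov et al. (2022) combine summability of a squared residual with its monotonicity. A bound on the infinite sum cannot yield less than $R^2/(\gamma^2(K+1))$ in this way, because $\sum_k\gamma^2\|F(x^k)\|^2\ge R^2$ on rotations. The factor $1/e$ is known for the Proximal Point method, whose exact rate was found by Gu and Yang (2020). Their result is the model for Theorem 3.1.

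Unequal stepsizes have best-iterate guarantees (Diakonikolas et al., 2021; Pethick et al., 2022) and a last-iterate guarantee for affine $F$ (Gorbunov et al., 2022). For general $F$, the last-iterate proofs we know of require $\gamma=\eta$; see the discussion in Gorbunov et al. (2023).

Anchoring achieves $\mathcal O(1/K^2)$ (Yoon and Ryu, 2021), but it changes the method. For gradient descent, lower bounds for predetermined stepsizes are given by Tsai et al. (2026) and Ma and Chen (2026), among others. The idea of penalizing a long step with a Huber-type function comes from that literature.

## 2 COCOERCIVITY AND APPROXIMATE LINEARITY

We need two properties of monotone Lipschitz operators. Neither is claimed as new, and both are proved in Appendix B. The first says that the extrapolation map $\mathrm{Id}-\gamma F$ is cocoercive.

**Lemma 2.1.** *Let $\sigma=\gamma L<1$, $a=x-z$ and $b=a-\gamma(F(x)-F(z))$. Then $(1-\sigma)\|a\|\le\|b\|$ and $\|b\|^2\le(1+\sigma^2)\langle a,b\rangle$.*

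The second says that $F$ is nearly affine wherever monotonicity is nearly tight. It combines the transportation formula of Burachik et al. (1999) with an estimate for enlargements of Lipschitz maps from Monteiro and Svaiter (2010).

**Lemma 2.2.** *For a bounded random vector $Y$, let $\varepsilon(Y)=\mathbb E\langle F(Y)-\mathbb EF(Y),Y-\mathbb EY\rangle$. Then*
$$\|F(\mathbb EY)-\mathbb EF(Y)\|^2\le4L\,\varepsilon(Y).$$

## 3 EXTRAGRADIENT METHOD WITH CONSTANT STEPSIZES

**Rotations.** Identify $\mathbb R^2$ with $\mathbb C$ and let $F(x)=i\omega x$ with $|\omega|\le L$. This is the operator of a bilinear game, and (EG) gives
$$\|F(x^K)\|=R\,|\omega|\prod_{k<K}\big|1-i\eta_k\omega-\gamma_k\eta_k\omega^2\big|. \tag{2}$$
Take $\gamma_k=\eta_k=\gamma$ and $\gamma^2\omega^2=1/(K+1)$, which is admissible once $K+1\ge(\gamma L)^{-2}$. Then
$$\|F(x^K)\|^2\ge\frac{R^2}{\gamma^2(K+1)}\Big(1-\frac1{K+1}\Big)^K\ge\frac{R^2}{e\gamma^2(K+1)}. \tag{3}$$
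This example is known; see, e.g., Wu et al. (2026).

**Equal stepsizes.** Our main result shows that neither nonlinearity nor constraints can make EG asymptotically slower than (3).

**Theorem 3.1 (Sharp last-iterate convergence).** *Let $0<\gamma<1/L$. There is a constant $C$, depending only on $\gamma L$, such that the iterates of (Prox-EG) satisfy*
$$\operatorname{res}(x^K)^2\le\big(1+CK^{-1/5}\big)\frac{R^2}{e\gamma^2K}\qquad\text{for all }K\ge1.$$
*By (3), the constant $1/e$ is optimal for every such $\gamma$.*

The proof applies monotonicity to iterates that are $m$ steps apart, with $K^{1/4}\ll m\ll K^{1/2}$. Averages over $m$ steps then obey the inequalities of the Proximal Point method up to negligible errors. Since $m\ll K^{1/2}$, these averages still control the last iterate.

The constant $C$ is not explicit, so we also record a simple improvement of (1) that holds for every $K$.

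**Proposition 3.2.** *If $\psi=0$ and $0<\gamma\le1/(\sqrt2L)$, then $\|F(x^K)\|^2\le R^2/(\gamma^2(K+1))$ for all $K\ge0$.*

**Unequal stepsizes.** We now return to (VIP) and take $\gamma_k=\gamma>0$ and $\eta_k=\eta>0$.

**Theorem 3.3 (Last-iterate convergence on the full stepsize region).** *If*
$$\gamma<\frac1L\qquad\text{and}\qquad\eta<\frac{2\gamma}{1+\gamma^2L^2}, \tag{4}$$
*then $\|F(x^K)\|^2\le CR^2/(\gamma^2K)$ for all $K\ge1$, where $C$ depends only on $\gamma L$ and $\eta L$. If (4) fails, there is an instance with $\|F(x^K)\|\ge\|F(x^0)\|>0$ for all $K$.*

In place of monotonicity of the residual, we prove
$$\sum_{k\ge n}\|F(x^k)-F(y^k)\|^2=\mathcal O(1/n).$$
To do so we compare $x^k$ with a convex combination of $y^k$ and earlier extrapolated points. The method never evaluates $F$ at this combination, but Lemma 2.2 estimates its value there. All proofs for this section are in Appendix C.

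## 4 EXTRAGRADIENT METHOD WITH STEPSIZE SCHEDULES

A *predetermined schedule* is a list of numbers $\gamma_k,\eta_k\ge0$ for $0\le k<K$. It may depend on $K$ and $L$, but not on $F$.

**Theorem 4.1 (No polynomial acceleration).** *There is an absolute constant $c>0$ with the following property. For every $K\ge2$, $L>0$ and predetermined schedule, there are a monotone $L$-Lipschitz $F$, a zero $x^*$ and a point $x^0$ with $R=1$ such that (EG) gives*
$$\|F(x^K)\|^2\ge\frac{cL^2}{K\ln^{14}K}.$$
*The operator is either a planar rotation or the gradient of a smooth convex function.*

By (2), a schedule that is fast on rotations needs many steps with a large product $\gamma_k\eta_k$. We construct a convex function on which such steps, if they are too frequent, repeatedly double a displacement. The proof, given in Appendix D, balances these two constraints. In particular, the accelerated rates of Wu et al. (2026) do not extend to convex-concave games.

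## 5 CONCLUSION

We determined the leading constant in the last-iterate rate of EG, the set of constant stepsizes for which that rate holds, and the best exponent over predetermined schedules. Several questions remain. The constant in Theorem 3.3 is not identified, and the logarithmic factor in Theorem 4.1 is not optimized. The lower bound does not cover adaptive, random or negative stepsizes.

---

## A BASIC FACTS

**Mixtures.** Let $Y'$ equal a fixed point $y$ with probability $1-s$, and be drawn from the law of $Y$ otherwise. The law of total covariance gives
$$\varepsilon(Y')=s\,\varepsilon(Y)+s(1-s)\langle F(y)-\mathbb EF(Y),y-\mathbb EY\rangle. \tag{5}$$

**Polynomials.** Let $Q$ be a complex polynomial of degree at most $N$ with $|Q|\le B$ on $[-\Omega,\Omega]$. Then
$$|Q^{(j)}(0)|\le B(N^2/\Omega)^j\quad(j\ge1),\qquad|Q^{(j)}(0)|\le B(N/\Omega)^j\quad(j=1,2). \tag{6}$$
The first bound is Markov's inequality, iterated. The second is Bernstein's inequality for the trigonometric polynomial $Q(\Omega\sin\varphi)$ at $\varphi=0$. See Borwein and Erdélyi (1995, Section 5.1).

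## B MISSING PROOFS FROM SECTION 2

**Proof of Lemma 2.1.** Lipschitzness gives $\|a-b\|\le\sigma\|a\|$, which implies the first claim. Monotonicity gives $\langle a,b\rangle\le\|a\|^2$. Hence
$$\|b\|^2\le2\langle a,b\rangle-(1-\sigma^2)\|a\|^2\le(1+\sigma^2)\langle a,b\rangle.\qquad\square$$

**Proof of Lemma 2.2.** Let $\rho=F(\mathbb EY)-\mathbb EF(Y)$ and $z=\mathbb EY+h$. Then
$$0\le\mathbb E\langle F(z)-F(Y),z-Y\rangle=\langle F(z)-\mathbb EF(Y),h\rangle+\varepsilon(Y)\le\langle\rho,h\rangle+L\|h\|^2+\varepsilon(Y).$$
Take $h=-\rho/(2L)$. $\square$

## C MISSING PROOFS FROM SECTION 3

The case $R=0$ is trivial. For the upper bounds we rescale and translate so that $\gamma=1$, $x^*=0$ and $R=1$. The Lipschitz constant becomes $\sigma=\gamma L<1$.

### C.1 Proof of Theorem 3.1

Implicit constants depend only on $\sigma$. Put
$$w_k=x^k-y^k,\qquad u_k=y^k-x^{k+1},\qquad v_k=w_k+u_k.$$
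The two proximal steps give
$$\zeta_k:=w_k-F(x^k)\in\partial\psi(y^k),\qquad\xi_{k+1}:=v_k-F(y^k)\in\partial\psi(x^{k+1}).$$
For $k\ge1$ let $g_k=F(x^k)+\xi_k$. Then $\operatorname{res}(x^k)\le\|g_k\|$ and $\|g_{k+1}-v_k\|\le\sigma\|u_k\|$.

**Step 1: one-step estimates.** This step follows known arguments (Monteiro and Svaiter, 2010; Tran-Dinh and Nguyen-Trung, 2024; Upadhyaya et al., 2025).

Summing the subgradient inequalities around the cycle $x^k,y^k,x^{k+1}$ gives
$$\langle\xi_{k+1},v_k\rangle\le\langle\xi_k,w_k\rangle+\langle\zeta_k,u_k\rangle.$$
Adding $\langle F(x^{k+1}),v_k\rangle\le\langle F(x^k),v_k\rangle$ yields $\langle g_{k+1},v_k\rangle\le\langle g_k,w_k\rangle+\langle w_k,u_k\rangle$. By polarization,
$$\|g_{k+1}\|^2\le\|g_k\|^2-(1-\sigma^2)\|u_k\|^2-\|g_k-w_k\|^2. \tag{7}$$

Next,
$$\psi(y^k)-\psi(x^{k+1})-\langle\xi_{k+1},u_k\rangle\le\langle\zeta_k-\xi_{k+1},u_k\rangle\le\varepsilon_k:=\sigma\|w_k\|\|u_k\|-\|u_k\|^2.$$
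Thus $\psi(z)\ge\psi(y^k)+\langle\xi_{k+1},z-y^k\rangle-\varepsilon_k$ for all $z$. Together with monotonicity of $F$ and $-F(0)\in\partial\psi(0)$, this implies
$$\langle v_k-v_j,y^k-y^j\rangle\ge-\varepsilon_k-\varepsilon_j,\qquad\langle v_k,y^k\rangle\ge-\varepsilon_k. \tag{8}$$
Consequently,
$$\|x^k\|^2-\|x^{k+1}\|^2=2\langle v_k,y^k\rangle+\|w_k\|^2-\|u_k\|^2\ge\|w_k\|^2+\|u_k\|^2-2\sigma\|w_k\|\|u_k\|. \tag{9}$$
So $\|x^k\|\le1$, and the sums of $\|w_k\|^2$, $\|u_k\|^2$ and $\|g_k\|^2$ are $\mathcal O(1)$. With (7), we obtain for $k\ge1$
$$\|g_k\|^2+\|w_k\|^2+\|v_k\|^2+\sum_{j\ge k}\|u_j\|^2=\mathcal O(1/k). \tag{10}$$
It therefore suffices to treat large $K$. Set
$$m=\lceil K^{3/8}\rceil,\qquad l=\lceil K^{2/5}\rceil,\qquad n=lm,$$
and assume $4n\le K$.

**Step 2: window averages.** Let $X_k$, $V_k$ and $r_k$ be the averages of $x^j$, $v_j$ and $\|x^j\|^2$ over $k\le j<k+m$. Let $a_k=\|V_k\|^2$. Then $X_{k+1}=X_k-V_k$ and $\|X_k\|^2\le r_k\le1$.

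The right side of (9) is at least $\|v_k\|^2-4\|w_k\|\|u_k\|$. Let $\alpha_k$ be the window average of $4\|w_j\|\|u_j\|$. Jensen's inequality, Cauchy–Schwarz and (10) give
$$r_{k+1}\le r_k-a_k+\alpha_k,\qquad\sum_{k\ge n}\alpha_k=\mathcal O(n^{-1/2}). \tag{11}$$

Now use (8) with $j=k+m$. We have
$$v_k-v_{k+m}=m(V_k-V_{k+1}),\qquad y^k-y^{k+m}=mV_{k+1}+u_k-u_{k+m}.$$
By (10), it follows that $2\langle V_k-V_{k+1},V_{k+1}\rangle\ge-\beta_k$, where
$$0\le\beta_k=\mathcal O(m^{-2}k^{-1/2})\,(\|u_k\|+\|u_{k+m}\|).$$
Therefore
$$a_{k+1}\le a_k-\|V_{k+1}-V_k\|^2+\beta_k,\qquad\sum_{k=1}^Kk\beta_k=\mathcal O(\sqrt K/m^2). \tag{12}$$
For the last sum, note that (10) and Cauchy–Schwarz give $\sum_{2^i\le k<2^{i+1}}(\|u_k\|+\|u_{k+m}\|)=\mathcal O(1)$ for each $i$.

**Step 3: the factor $1/e$.** Fix $1\le N\le K-n$. Let $\lambda=1/(N+1)$ and $c_k=\langle V_k,X_k\rangle$, so that
$$\langle V_{k+1}-V_k,X_{k+1}\rangle=c_{k+1}-c_k+a_k.$$
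Expanding $\|V_{k+1}-V_k-\lambda X_{k+1}\|^2\ge0$ and using (12), we get
$$a_{k+1}\le(1-2\lambda)a_k+\lambda^2r_{k+1}-2\lambda(c_{k+1}-c_k)+\beta_k. \tag{13}$$
Let $\mu=1/(1-\lambda)$, and for $0\le i\le N$ define
$$p_i=i\mu^{i+1},\qquad q_i=(1-\lambda(i+1))\mu^{i+1}.$$
Direct computation gives
$$q_{i+1}+\lambda^2p_{i+1}=q_i,\qquad(1-2\lambda)p_{i+1}-q_i=p_i-\lambda^2p_{i+1}\le p_i.$$
Moreover $p_0=0$, $p_i\le4i$, $p_N\ge eN$, and $1=q_0\ge q_i\ge q_N=0$.

Let $E_i=p_ia_{n+i}+q_ir_{n+i}$. Applying (13) and then (11), with $k=n+i$, gives
$$E_{i+1}\le E_i+q_i\alpha_k+p_{i+1}\beta_k-2\lambda p_{i+1}(c_{k+1}-c_k).$$
We sum over $i<N$. Since $p_i$ increases, summation by parts bounds the total of the last terms by $4\lambda p_N\sup_{k\ge n}|c_k|$. This is $\mathcal O(n^{-1/2})$, because $|c_k|\le\|V_k\|$. As $E_0\le1$, we conclude
$$eNa_{n+N}\le1+\mathcal O\big(n^{-1/2}+\sqrt K/m^2\big).$$
Since $n/K=\mathcal O(K^{-9/40})$, there is a number $B=(1+\mathcal O(K^{-1/5}))/(eK)$ such that
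$$(1+m^{-2})a_k\le B\qquad\text{for }K-n\le k\le K. \tag{14}$$

**Step 4: back to the last iterate.** Let $\Delta_k=\|g_k\|^2-\|g_{k+m}\|^2$. Since $g_{j+1}-g_j=(g_{j+1}-v_j)+u_j+(w_j-g_j)$, inequality (7) gives
$$\sum_{j=k}^{k+m-1}\big(\|u_j\|^2+\|g_{j+1}-g_j\|^2\big)=\mathcal O(\Delta_k).$$
Let $G$ be the average of $g_{k+1},\dots,g_{k+m}$. Then $\|G-V_k\|^2=\mathcal O(\Delta_k/m)$, and $\|g_{k+j}-G\|^2=\mathcal O(m\Delta_k)$ for $1\le j\le m$. Since $\|g_j\|$ is nonincreasing, the variance identity and Young's inequality give
$$\|g_{k+m}\|^2\le\|G\|^2+\frac1m\sum_{j=1}^m\|g_{k+j}-G\|^2\le(1+m^{-2})a_k+C'm\Delta_k,$$
where $C'$ depends only on $\sigma$. In the range of (14), this rearranges to
$$\|g_{k+m}\|^2-B\le\frac{C'm}{1+C'm}\big(\|g_k\|^2-B\big).$$
Iterating $l$ times from $k=K-n$ yields
$$\|g_K\|^2\le B+\exp\Big(-\frac{l}{1+C'm}\Big)\|g_{K-n}\|^2.$$
As $l/m\ge K^{1/40}/2$, the last term is $\mathcal O(K^{-6/5})$. $\square$

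### C.2 Proof of Proposition 3.2

When $\psi=0$, we have $w_k=g_k=F(x^k)$ and $\langle v_k,y^k\rangle\ge0$, and (7) also holds for $k=0$. Since $\sigma^2\le1/2$, we have $\|u_k\|^2\le\|g_k\|^2/2$.

Let $A_0=0$, $A_1=1/2$, and $A_k=k-1$ for $k\ge2$. By (7) and the identity in (9), one step changes $\|x^k\|^2+A_k\|g_k\|^2$ by at most
$$(A_{k+1}-A_k-1)\|g_k\|^2+(1-A_{k+1}/2)\|u_k\|^2\le0.$$
Finally, $\|x^K\|^2\ge2\|g_K\|^2$ and $A_K+2\ge K+1$. $\square$

### C.3 Proof of Theorem 3.3

**Necessity.** We use the original scaling here. If $\gamma\ge1/L$, the operator $F(x)=x/\gamma$ leaves every point fixed under (EG). If $\eta\ge2\gamma/(1+\gamma^2L^2)$, take $\omega=L$ in (2). Each factor then has squared modulus
$$1+\eta L^2\big(\eta(1+\gamma^2L^2)-2\gamma\big)\ge1.$$

**Sufficiency.** After normalization, (4) reads $\eta<2\kappa$, where $\kappa=1/(1+\sigma^2)$. The constants $C$ and $\mathcal O(\cdot)$ depend only on $\sigma$ and $\eta$. The notation $\mathcal O_\theta(\cdot)$ also allows dependence on a parameter $\theta$. Put
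$$g_k=F(x^k),\qquad v_k=F(y^k),\qquad u_k=g_k-v_k.$$
Lemma 2.1 for the pair $x^k,y^k$ gives $\langle g_k,v_k\rangle\ge\kappa\|v_k\|^2$ and $(1-\sigma)\|g_k\|\le\|v_k\|$. Since $\langle v_k,y^k\rangle\ge0$, we obtain
$$\|x^{k+1}\|^2\le\|x^k\|^2-\eta(2\kappa-\eta)\|v_k\|^2,\qquad\sum_{k\ge0}\big(\|v_k\|^2+\|g_k\|^2\big)=\mathcal O(1). \tag{15}$$

**Lemma C.1.** *For all $n\ge1$, $\sum_{k\ge n}\|u_k\|^2=\mathcal O(1/n)$.*

We first deduce the theorem. Let $h=v_{k+1}-v_k$ and $h'=u_{k+1}-u_k$. Monotonicity at $y^{k+1},y^k$ says $\langle h,\eta v_k+h+h'\rangle\le0$. Hence
$$\|v_{k+1}\|^2-\|v_k\|^2\le-\frac{2-\eta}{\eta}\|h\|^2+\frac2\eta\|h\|\|h'\|\le\frac{\|h'\|^2}{\eta(2-\eta)}.$$
By (15), some $k\in[K/2,K]$ has $\|v_k\|^2=\mathcal O(1/K)$. Summing from this index and applying Lemma C.1 gives $\|v_K\|^2=\mathcal O(1/K)$. Thus $\|g_K\|^2=\mathcal O(1/K)$. $\square$

**Proof of Lemma C.1.** For $k<0$, set $x^k=g_k=u_k=x^0$ and $y^k=v_k=0$. The relations
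$$y^k=x^k-g_k,\qquad v_k=F(y^k),\qquad x^{k+1}=x^k-\eta v_k$$
then hold for all $k\in\mathbb Z$.

**Step 1: moving averages.** Fix $0<\theta\le1/2$ with $t:=\theta/\eta\le1$. For a bounded sequence $a$, define
$$\bar a_k=\sum_{j\ge1}\theta(1-\theta)^{j-1}a_{k-j},\qquad\hat a_k=a_k-\bar a_k.$$
Since $\bar a_{k+1}=\bar a_k+\theta\hat a_k$, we have
$$t\hat x_k=-\bar v_k,\qquad\hat x_{k+1}=\hat x_k-\eta\hat v_k,\qquad\hat y_k=\hat x_k-\hat g_k. \tag{16}$$
By (15) and (16), the sequences $\hat v,\hat g,\hat x,\hat y$ have $\ell^2$-norm $\mathcal O_\theta(1)$ on $k\ge0$.

Let $\chi_k=\min\{1,\max\{k,0\}/n\}$ and $\langle a,b\rangle_\chi=\sum_k\chi_k^2\langle a_k,b_k\rangle$. It suffices to show that $U:=\|u\|_\chi$ satisfies $U^2=\mathcal O(1/n)$. We use two properties of this cutoff. For a scalar sequence $c$ that is summable on $k\ge0$,
$$\Big|\sum_k\chi_k^2(c_{k+1}-c_k)\Big|\le\frac2n\sum_{k\ge0}|c_k|. \tag{17}$$
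For $a\in\{u,v\}$, the bound $|\chi_k-\chi_{k-j}|\le j/n$ gives
$$\|\chi\bar a-\overline{\chi a}\|_{\ell^2}\le\sum_{j\ge1}\theta(1-\theta)^{j-1}\frac jn\Big(\sum_{i>-j}\|a_i\|^2\Big)^{1/2}=\mathcal O_\theta(1/n). \tag{18}$$

**Step 2: an auxiliary point.** Let $Y_k$ equal $y^{k-j}$ with probability $\theta(1-\theta)^{j-1}$, for $j\ge1$. Put $\varepsilon_k=\varepsilon(Y_k)\ge0$ and $\pi_k=\langle\hat v_k,\hat y_k\rangle$. By (5),
$$\varepsilon_0=0,\qquad\varepsilon_{k+1}=(1-\theta)(\varepsilon_k+\theta\pi_k).$$
Hence $\sum_{k\ge0}\varepsilon_k\le\sum_{k\ge0}|\pi_k|=\mathcal O_\theta(1)$. Let $\mathcal E=\sum_k\chi_k^2\varepsilon_k$. The recursion and (17) give
$$\sum_k\chi_k^2\pi_k=\frac{\mathcal E}{1-\theta}+\mathcal O_\theta(1/n). \tag{19}$$

Define
$$z_k=(1-t)y^k+t\bar y_k,\qquad\rho_k=F(z_k)-(v_k-t\hat v_k).$$
Lemma 2.2 and (5) give $\|\rho_k\|^2\le4t(\varepsilon_k+(1-t)\pi_k)$. Set
$$D_\theta^2=\mathcal E+\|\hat v\|_\chi^2+B_\theta/n,$$
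where $B_\theta$ is a sufficiently large constant depending on $\sigma,\eta,\theta$. From (18), (19) and $\hat g=\hat v+u-\bar u$, we get
$$\|\rho\|_\chi^2\le12tD_\theta^2,\qquad\|\hat g\|_\chi\le2D_\theta+2U. \tag{20}$$

For $k\ge0$, apply Lemma 2.1 to the pair $x^k,z_k$. By (16), its two vectors are
$$a_k=\hat v_k+u_k-t\hat g_k,\qquad b_k=\hat v_k+\rho_k-t\hat g_k-t\hat v_k.$$
The first inequality of the lemma and (20) give $U\le C(D_\theta+tU)$. Hence, for all $\theta$ below a threshold depending only on $\sigma$ and $\eta$,
$$U\le C_1D_\theta, \tag{21}$$
with $C_1$ independent of $\theta$. It follows that $\|a-\hat v-u\|_\chi+\|b-\hat v\|_\chi\le C\sqrt t\,D_\theta$. The second inequality of the lemma now gives
$$\langle\hat v+u,\hat v\rangle_\chi\ge\kappa\|\hat v\|_\chi^2-C\sqrt t\,D_\theta^2. \tag{22}$$

**Step 3: an energy estimate.** By (16),
$$\frac{\|\hat x_k\|^2-\|\hat x_{k+1}\|^2}{2\eta}=\pi_k+\langle\hat v_k,\hat v_k+u_k\rangle-\frac\eta2\|\hat v_k\|^2-\langle\hat v_k,\bar u_k\rangle.$$
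Sum with weights $\chi_k^2$ and use (17), (19) and (22):
$$\mathcal E+(\kappa-\eta/2)\|\hat v\|_\chi^2\le\langle\hat v,\bar u\rangle_\chi+C\sqrt t\,D_\theta^2+\mathcal O_\theta(1/n).$$
Let $c_0=(\kappa-\eta/2)/2\in(0,1/2)$. Choose $\theta_0$ so small that all the preceding estimates hold and $C\sqrt t\le c_0$ whenever $\theta\le\theta_0$. Using (18) once more, we obtain
$$c_0D_\theta^2\le\big\langle\widehat{\chi v},\overline{\chi u}\big\rangle_{\ell^2}+\mathcal O_\theta(1/n). \tag{23}$$

**Step 4: summation over scales.** The remaining inner product is absorbed by summing over many values of $\theta$. On the circle $|z|=1$, the Fourier multipliers of $a\mapsto\bar a$ and $a\mapsto\hat a$ are
$$A_\theta=\frac{\theta z}{1-(1-\theta)z},\qquad H_\theta=\frac{1-z}{1-(1-\theta)z}.$$
With $s=|1-z|$, the denominator has squared modulus $\theta^2+(1-\theta)s^2$. Thus
$$|A_\theta H_\theta|\le2\min\{s/\theta,\theta/s\},\qquad|H_\theta|\ge\min\{1,s/\theta\}/\sqrt2.$$
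For $\theta_i=2^{-i}\theta_0$, summing geometric series gives
$$\sum_{i=1}^N|A_{\theta_i}H_{\theta_i}|\le8\min\{1,s/\theta_N\}\le12|H_{\theta_N}|.$$
Fix $N$ with $c_0(N-1)/C_1^2\ge1+36/c_0$. It depends only on $\sigma$ and $\eta$. Sum (23) over $\theta_1,\dots,\theta_N$. Parseval's identity, Cauchy–Schwarz and (18) yield
$$c_0\sum_{i=1}^ND_{\theta_i}^2\le12D_{\theta_N}U+\mathcal O(1/n)\le c_0D_{\theta_N}^2+\frac{36}{c_0}U^2+\mathcal O(1/n).$$
Cancel $c_0D_{\theta_N}^2$ and apply (21) to the other $N-1$ terms. This gives $U^2=\mathcal O(1/n)$. $\square$

## D MISSING PROOFS FROM SECTION 4

Rescale so that $L=4$. Write
$$s_k=\gamma_k\eta_k,\qquad S=\sum_{k<K}s_k,\qquad T(a,b)=\sum_{a\le k<b}\eta_k,\qquad T=T(0,K).$$
Let $W$ be the supremum of $\|F(x^K)\|$ over the instances allowed in Theorem 4.1. We must show $W=\Omega(K^{-1/2}\ln^{-7}K)$, so we may assume $W\le1$.

By (2), the polynomial
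$$Q(\omega)=\omega\prod_{k<K}(1-i\eta_k\omega-s_k\omega^2)$$
satisfies $|Q|\le W$ on $[-1,1]$. Also $|Q''(0)|=2T$ and $|Q'''(0)|\ge6S$. So (6) gives
$$T,\,S\le\Gamma_0:=(2K+1)^6.$$
Let $M$ be the least integer with $2^M>3\Gamma_0^2$. Then $M=\mathcal O(\ln K)$.

### D.1 A Family of Convex Functions

A *cascade* has edges $j=1,\dots,n$, each with a threshold $c_j\ge0$ and a capacity $G_j>0$. It defines the convex function
$$f(x_0,\dots,x_n)=\sum_{j=1}^nh_j(x_{j-1}-x_j-c_j),\qquad h_j'(d)=\min\{\max\{d,0\},G_j\}.$$
The operator $F=\nabla f$ is $4$-Lipschitz and $F(0)=0$. We start (EG) at $(1,0,\dots,0)$.

Let $d_j(k)$ and $\tilde d_j(k)$ be the arguments of $h_j$ at $x^k$ and $y^k$. Let $\phi_j(k)$ and $\tilde\phi_j(k)$ be the corresponding values of $h_j'$. The mass carried by edge $j$ before step $k$ is $m_j(k)=\sum_{i<k}\eta_i\tilde\phi_j(i)$, which is nondecreasing in $k$. With the conventions $m_0=1$ and $m_{n+1}=\phi_0=\phi_{n+1}=0$, the update (EG) gives
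$$d_j=m_{j-1}-2m_j+m_{j+1}-c_j,\qquad\tilde d_j=d_j+\gamma_k(\phi_{j-1}-2\phi_j+\phi_{j+1}). \tag{24}$$
The last coordinate of $F$ is $-\phi_n$, so $W\ge\phi_n(K)$.

**Appending edges.** Suppose that, for some $c\ge0$,
$$\phi_n(k)=0\quad\text{and}\quad m_n(k)\le c\qquad\text{for all }k<a. \tag{25}$$
Append any number of edges, the first with threshold $c$. By (24) and induction on $k<a$, every new edge has $\tilde d_j(k)=d_j(k)\le0$. So the new edges carry no mass before step $a$, and the trajectory up to $x^a$ is unchanged.

We say that the cascade *stores $D$ at time $a$* if (25) holds for some $c\ge0$ with $m_n(a)\ge c+D$. The empty cascade stores $1$ at time $0$. We call an edge appended with this threshold $c$ an *outlet*. By (24), whatever edges follow it, an outlet of capacity $G$ satisfies
$$d(k)\ge D-2G\,T(a,k),\qquad\tilde d(k)\ge d(k)-2G\gamma_k\qquad(k\ge a). \tag{26}$$
An outlet with $G=D/(3\Gamma_0)$ has $d(K)\ge D/3\ge G$. Hence
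$$W\ge D/(3\Gamma_0)\quad\text{whenever some cascade stores }D\text{ at a time }a\le K. \tag{27}$$

### D.2 Amplification by Long Steps

The first lemma exploits one long step, provided that earlier steps with far extrapolations have small total update stepsize.

**Lemma D.1.** *Suppose a cascade stores $D>0$ at time $a$. Let $a\le t<K$ and $\Gamma\ge1$ satisfy*
$$\gamma_t\ge6,\qquad T(a,t)\le\Gamma,\qquad\sum_{a\le k<t,\ \gamma_k>\Gamma}\eta_k\le1.$$
*Then some extension of the cascade stores $s_tD/(280\Gamma)$ at time $t+1$.*

**Proof.** Let $g=D/(20\Gamma)$, and let $b$ be the least index in $[a,t]$ with $T(b,t)<3$. We first construct a last edge $\mathsf B$ of capacity $g$ with two properties:

1. $\phi_{\mathsf B}(k)=0$ for $k<b$.
2. $\phi_{\mathsf B}(t)=g$ in every extension that preserves the trajectory up to $x^b$.

If $b=a$, let $\mathsf B$ be an outlet. Property 1 follows from (25), and property 2 from (26).

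If $b>a$, append an outlet $\mathsf A$ of capacity $4g$, followed by $\mathsf B$. Consider $a\le k<t$. When $\gamma_k\le\Gamma$, (26) gives $\tilde d_{\mathsf A}(k)\ge D-16g\Gamma\ge4g$. By (24), such a step increases $d_{\mathsf B}$ by at least $2g\eta_k$. Any other step decreases it by at most $2g\eta_k$. So in every extension,
$$d_{\mathsf B}(t)\ge d_{\mathsf B}(k)+2g\,T(k,t)-4g\ge d_{\mathsf B}(k)+2g\qquad(a\le k<b).$$
In the cascade ending at $\mathsf B$, the quantity $\max_{a\le k<b}d_{\mathsf B}(k)$ is continuous in $c_{\mathsf B}$. It is nonnegative at $c_{\mathsf B}=0$, since $d_{\mathsf B}(a)=-c_{\mathsf B}$. It is negative for $c_{\mathsf B}>4g\Gamma$. Choose $c_{\mathsf B}$ to make it zero. Both properties follow.

In either case, append a final edge $\mathsf C$ with threshold $m_{\mathsf B}(b)+3g$ and capacity $G=\gamma_tg/14$. By property 1, the trajectory up to $x^b$ is preserved and $m_{\mathsf C}(b)=0$. Since $T(b,t)<3$, we have $m_{\mathsf C}(t)\le3G$ and $m_{\mathsf B}(k)\le c_{\mathsf C}$ for $k\le t$. In particular, $\phi_{\mathsf C}(k)=0$ for $k\le t$. By property 2 and (24),
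$$\tilde d_{\mathsf C}(t)\ge-3g-6G+\gamma_tg\ge G.$$
So step $t$ carries mass $\eta_tG=s_tD/(280\Gamma)$ through $\mathsf C$. Take $c=m_{\mathsf C}(t)$ in (25). $\square$

The second lemma covers the opposite case, in which the far extrapolations themselves amplify.

**Lemma D.2.** *Suppose a cascade stores $D>0$ at time $a_0$. Let $a_0<\dots<a_M\le K$ and $1\le\tau\le\Gamma_0$ satisfy $T(a_0,a_M)\le\tau$ and*
$$\sum_{a_i\le k<a_{i+1},\ \gamma_k\ge21\tau}\eta_k\ge1\qquad(0\le i<M). \tag{28}$$
*Then $W\ge2^MD/(3\Gamma_0)$.*

**Proof.** Let $D_i=2^iD$. Append edges $\mathsf A_0,\mathsf C_0,\mathsf A_1,\dots,\mathsf C_{M-1},\mathsf A_M$ as follows:

- $\mathsf A_0$ is an outlet, and the other $\mathsf A_i$ have threshold $0$.
- $\mathsf A_i$ has capacity $D_i/(3\tau)$ for $i<M$, and $\mathsf A_M$ has capacity $D_M/(3\Gamma_0)$.
- $\mathsf C_i$ has threshold $D_i$ and capacity $2D_i$.

For $k\le a_M$ we have $m_{\mathsf A_i}(k)\le D_i/3$ for every $i$. By (24), this gives $d_{\mathsf C_i}(k)\le0$, so $\phi_{\mathsf C_i}(k)=0$.

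We show by induction that $m_{\mathsf C_i}(a_{i+1})\ge2D_i$. For $a_i\le k\le a_M$ we have $d_{\mathsf A_i}(k)\ge D_i/3$. This follows from (26) if $i=0$, and from the induction hypothesis otherwise. Hence $\phi_{\mathsf A_i}(k)=D_i/(3\tau)$. If $m_{\mathsf C_i}(a_{i+1})<2D_i$, then every $k$ in the sum (28) has
$$\tilde d_{\mathsf C_i}(k)\ge-4D_i-D_i+7D_i=2D_i.$$
These steps alone would carry mass at least $2D_i$, a contradiction.

Finally, $d_{\mathsf A_M}(K)\ge D_M-2TD_M/(3\Gamma_0)\ge D_M/3$. Thus $\phi_{\mathsf A_M}(K)=D_M/(3\Gamma_0)$. $\square$

**Lemma D.3 (Long steps are rare).** *Let $C_0=11760$. For every $\tau\ge1$,*
$$\#\{k:s_k\ge C_0\tau\}\le(M^2+1)(1+T/\tau).$$

**Proof.** Group these indices by the value of $\lfloor T(0,k)/\tau\rfloor$. If the bound fails, some group has at least $M^2+2$ members. Its first $M^2+1$ members $t_0<\dots<t_{M^2}$ satisfy $T(t_0,t_{M^2}+1)\le\tau$. In particular $\eta_{t_j}\le\tau$, so $\gamma_{t_j}\ge C_0\ge6$. Also $\tau\le S\le\Gamma_0$.

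Put $a_i=t_{iM}+1$ for $0\le i\le M$. Since $\sum_{\gamma_k>\Gamma_0}\eta_k\le S/\Gamma_0\le1$, Lemma D.1 applies to the empty cascade with $\Gamma=\Gamma_0$ and $t=t_{iM}$. So for each $i$, some cascade stores $1/\Gamma_0$ at time $a_i$.

If (28) holds for all $i$, Lemma D.2 gives $W\ge2^M/(3\Gamma_0^2)$.

If (28) fails for some $i$, start at time $a_i$ and apply Lemma D.1 with $\Gamma=21\tau$ at the steps $t_{iM+1},\dots,t_{(i+1)M}$ in turn. Each application at least doubles the stored amount, because $C_0=2\cdot280\cdot21$. Then (27) again gives $W\ge2^M/(3\Gamma_0^2)$.

Both cases contradict $W\le1$. $\square$

### D.3 Proof of Theorem 4.1

Let $T'=T+K$ and $J=\{k:s_k\ge C_0T'\}$. Lemma D.3 gives $|J|\le2(M^2+1)$. Since $\ln T'=\mathcal O(M)$, it also gives
$$\sum_{k\notin J}s_k\le C_0K+C_0(M^2+1)\int_1^{T'}\Big(1+\frac T\tau\Big)\,d\tau\le C_2T'M^3$$
for an absolute constant $C_2\ge1$. Define
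$$\Omega=(2C_2T'M^3)^{-1/2},\qquad T_1=\sum_{k\in J}\eta_k,\qquad T_2=T-T_1.$$
For $|\omega|\le\Omega$ we have $\sum_{k\notin J}s_k\omega^2\le1/2$. Therefore
$$\prod_{k\notin J}|1-i\eta_k\omega-s_k\omega^2|^2\ge\prod_{k\notin J}(1-s_k\omega^2)^2(1+\eta_k^2\omega^2)\ge\frac14\Big(1+\frac{\omega^2T_2^2}K\Big).$$

Let $q(\omega)=\prod_{k\in J}(1-i\eta_k\omega-s_k\omega^2)$. Since $|Q|\le W$, on $[-\Omega,\Omega]$ we have
$$|\omega q(\omega)|\le2W,\qquad T_2|\omega^2q(\omega)|\le2W\sqrt K.$$
Both polynomials have degree at most $N=2|J|+2=\mathcal O(M^2)$. Also $q(0)=1$ and $|q'(0)|=T_1$. The second bound in (6) yields
$$\Omega\le2NW,\qquad T_1\Omega^2\le N^2W,\qquad T_2\Omega^2\le N^2W\sqrt K.$$
As $\sqrt K\,\Omega\le1$ and $N\ge2$, the first inequality implies $K\Omega^2\le N^2W\sqrt K$. Adding the three estimates gives
$$\frac1{2C_2M^3}=T'\Omega^2\le3N^2W\sqrt K.$$
Thus $W\ge c'/(\sqrt K\,M^7)$ for an absolute constant $c'>0$. Since $M=\mathcal O(\ln K)$, the theorem follows. $\square$
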